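\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,cleveref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\begin{document}
\title{Justifying Groups in \\ Proportionally Fair Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A set of $k$ centers in a metric space is in the \emph{$\alpha$-core} if no $n/k$ of the $n$ agents can all reduce their distance by a factor of more than $\alpha$ by moving to a common center.
The smallest $\alpha$ for which such a set always exists has been open since 2019; it is known to lie between $2.1508$ and $1+\sqrt{2}\approx 2.414$.
We state our results in terms of \emph{justifying groups}, a notion from multiwinner voting in which the coalition threshold is fixed independently of the number of winners.
First, we raise the lower bound to $2.175$.
Whereas the previous bound rests on a computer-generated certificate, ours can be checked by hand.
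Both bounds come from instances in which one center must withstand every majority coalition.
We then show that the optimal factor for this single-center problem is below $2.227$, which determines it to within $2.4\%$.
The exact value remains open, both for one center and in general.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A rural district has funding for a few health clinics and a list of sites where they could be built.
Every resident would like a clinic nearby.
If enough residents to fill a clinic can point to a site that would cut each of their journeys to a fraction of its length, the plan will be hard to defend.
How well can the district protect itself against such complaints?

This question was formalized by Chen et al.~\cite{CFLM19} under the name of \emph{proportionally fair clustering}.
Given $n$ agents in a metric space, a set of $k$ centers is in the \emph{$\alpha$-core} if there is no center that at least $n/k$ agents find more than $\alpha$ times closer than every selected one.
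Chen et al.~proved that the $(1+\sqrt{2})$-core is always non-empty, and that the $\alpha$-core can be empty for every $\alpha<2$.
The factor $2$ suffices if centers can be placed anywhere in a Euclidean space~\cite{MS20} or, more generally, if a center can be placed at every agent~\cite{CDO26b}.
For arbitrary sets of centers, however, Cookson et al.~\cite{CDO26a} recently used a computer search to raise the lower bound to $2.1508$.
Following a suggestion of Kellerhals and Peters~\cite{KP25}, they focused on the case where one center is selected and any strict majority may object.
This case, known as the Droop core for $k=1$, is a version of the $\beta$-plurality problem \cite{ABGH21,FF24}, and its known bounds are also $2.1508$ and $1+\sqrt{2}$~\cite{CDO26a}.

The core is closely related to \emph{justified representation (JR)} in multiwinner approval voting~\cite{ABC17,KP24}.
In that setting, Elkind et al.~\cite{EFI22} studied the \emph{justifying groups} of Bredereck et al.~\cite{BFKN19}: one keeps the coalition threshold fixed and asks how few candidates suffice to meet the JR requirement.
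Their worst-case constructions rely on coalitions that reach the threshold exactly, so that a handful of voters decides whether a group of candidates is justifying.
Our aim is to narrow the gap for clustering, and our lower-bound instance also has coalitions exactly at the threshold.

\subsection{Our Contribution}
\label{sec:contribution}

In \Cref{sec:lower}, we present our main result: the $\alpha$-core can be empty for every $\alpha<2.175$.
To prove it, we construct an instance with fewer than two thresholds' worth of agents in which every justifying group needs two centers.
As in the work of Cookson et al.~\cite{CDO26a}, the centers form a cycle in which each one is blocked by the next.
The new ingredient is the design of the coalitions.
Most agents prefer every second center of the cycle to its predecessor, and a few additional agents bring each coalition exactly to the threshold.
Moreover, each agent is very close to only one center, which reduces the verification of the distances to a short case analysis.

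In \Cref{sec:upper}, we ask how much further instances of this kind can go.
We show that if the threshold exceeds $n/2$, then some single center is justifying for
\[
\alpha=\frac{1+\sqrt{5+4\sqrt{3}}}{2}\approx 2.2269.
\]
Thus, the interval for the single-center problem shrinks from $[2.1508,\,2.4143]$ to $[2.175,\,2.227]$.
We do not close this interval, and for general $k$ we improve only the lower bound.

\section{Preliminaries}
\label{sec:prelim}

An instance $I=(N,C,d)$ consists of a set $N$ of $n$ agents and a finite non-empty set $C$ of centers, all located in a metric space with distance function $d$.
Several agents may share a location.
For $i\in N$ and $W\subseteq C$, we write $d(i,W):=\min_{c\in W}d(i,c)$, with $d(i,\emptyset):=\infty$.

\begin{definition}[Justifying group]
Let $\alpha\ge 1$ and $q>0$.
A center $c\in C$ \emph{blocks} a set $W\subseteq C$ if at least $q$ agents $i$ satisfy $\alpha\cdot d(i,c)<d(i,W)$.
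The set $W$ is a \emph{$(q,\alpha)$-justifying group} if no center blocks it.
\end{definition}

Given $k\le|C|$, the \emph{$\alpha$-core} consists of the $(n/k,\alpha)$-justifying groups of size $k$.
The \emph{Greedy Capture} algorithm~\cite{CFLM19} grows a ball around each center and opens a center once its ball contains $n/k$ agents not yet captured; it always finds an $(n/k,1+\sqrt{2})$-justifying group of size at most $k$.

For lower bounds, it is convenient to choose the threshold first and $k$ afterwards.
The following reduction is due to Cookson et al.~\cite{CDO26a}; we include its proof for completeness.

\begin{proposition}
\label{prop:copies}
Let $q$ be a positive integer.
Suppose that an instance with $2q-1$ agents and at least two centers has no $(q,\alpha)$-justifying group of size one.
Then there is an instance whose $\alpha$-core is empty for $k=2q-1$.
\end{proposition}

\begin{proof}
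Take $q$ copies of the instance, and let the distance between points in different copies be the diameter of one copy.
The number of agents divided by $k$ is $q$.
Any set $W$ of $k$ centers contains at most one center of some copy.
This copy therefore has a center $c$ such that $d(i,W)\ge d(i,c)$ for all of its agents $i$, and the center that blocks $\{c\}$ within the copy also blocks $W$.
\hfill $\square$
\end{proof}

\section{Instances Without Small Justifying Groups}
\label{sec:lower}

We begin with the example behind the lower bound of $2$ \cite{CFLM19,CDO26a}.

\begin{example}
\label{ex:triangle}
Consider three centers $c_0,c_1,c_2$ and three agents whose distances to these centers are $(4,2,1)$, $(1,4,2)$, and $(2,1,4)$.
For each $t$ modulo $3$, two agents halve their distance by moving from $c_t$ to $c_{t+1}$.
Hence, no single center is $(2,\alpha)$-justifying when $\alpha<2$.
\end{example}

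Since two majorities intersect, in any such cycle and for any two consecutive steps, some agent gains in both steps.
She then ends up very close to a center, and the triangle inequality makes it difficult for her to gain again soon afterwards.
In the instance below, only three of the $27$ agent locations have to do so, and the others sit out at least two steps.

\begin{theorem}
\label{thm:lower}
Let $q=2645$.
There is an instance with $2q-1$ agents and $27$ centers that has no $(q,\alpha)$-justifying group of size one for any $\alpha<2.175$.
Consequently, the $\alpha$-core can be empty for every $\alpha<2.175$.
\end{theorem}

\subsection{Construction}
\label{sec:construction}

Let $\lambda:=2.175$, so that $\lambda^2=4.730625$.
We define a bipartite graph on centers $c_0,\dots,c_{26}$ and \emph{points} $v_0,\dots,v_{26}$, with indices taken modulo $27$.
The \emph{type} of $c_t$ and of $v_t$ is $t \bmod 9$, and their \emph{block} is $\lfloor t/9\rfloor\in\{0,1,2\}$.
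Each point of type $j$ hosts $w_j$ agents.
All parameters are listed in \Cref{tab:parameters}, and their subscripts are taken modulo $9$.

\begin{table}[t]
\centering
\caption{Parameters of the construction.}
\label{tab:parameters}
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{c|ccccccccc}
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$w_j$ & 967 & 171 & 1 & 172 & 4 & 176 & 16 & 192 & 64\\
$x_j$ & 1322 & 1234 & 1000 & 1242 & 1146 & 1280 & 1201 & 1308 & 1224\\
$a_j$ & 2486 & 2318 & 2175 & 2375 & 2250 & 2439 & 2289 & 2472 & 2306\\
$b_j$ & -- & 2683.95 & -- & 2714 & -- & 2744 & -- & 2759 & --\\
$g_j$ & 2764 & 2486 & 2409 & 2602 & 2426 & 2704 & 2457 & 2747 & 2477
\end{tabular}
\end{table}

The graph and its edge lengths are invariant under adding $9$ to all indices, so it suffices to describe the edges at $v_j$ for $j\in\{0,\dots,8\}$.
\begin{itemize}
\item The point $v_0$ is adjacent to $c_0,c_2,c_4,\dots,c_{26}$.
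\item For odd $j$, the point $v_j$ is adjacent to $c_j$, to $c_t$ for $t\in\{0,2,4,6,8\}\setminus\{j+1\}$, and to $c_{9+t}$ and $c_{18+t}$ for $t\in\{1,3,5,7\}$.
\item For even $j\ge 2$, the point $v_j$ is adjacent to $c_j$, to $c_t$ for $t\in\{1,3,\dots,j-1\}$, and to $c_{9+t}$ and $c_{18+t}$ for $t\in\{2,4,\dots,j\}$.
\end{itemize}
The lengths are as follows.
\begin{itemize}
\item The edge $v_jc_j$ has length $x_j$, and the edge $v_jc_{j-1}$ has length $\lambda x_j$.
\item Each $v_j$ has an \emph{anchor edge} of length $a_j$. It leads to $c_{10}$ if $j=0$, to $c_{19}$ if $j$ is odd, and to $c_1$ otherwise.
\item For odd $j$, the edge $v_jc_0$ has length $b_j$.
\item The edges from $v_0$ to $c_2,c_4,c_6,c_8,c_{10},c_{12},c_{14},c_{16},c_{18}$ have respective lengths $g_2,g_4,g_6,g_8,g_1,g_3,g_5,g_7,g_0$.
\item Every other edge has length $2490$ if its center has type $3$, and $2550$ otherwise.
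\end{itemize}
These rules agree where they overlap, because $a_2=\lambda x_2$, $b_1=\lambda x_1$, and $g_1=a_0$.
The graph is connected, and we let $d$ be its shortest-path metric.

\begin{lemma}
\label{lem:count}
There are $2q-1$ agents, and the neighbors of each center host exactly $q$ of them.
\end{lemma}

\begin{proof}
Let $O:=w_1+w_3+w_5+w_7=711$, and let $E_p$ be the sum of $w_j$ over all even $j$ with $p<j\le 8$.
The number of agents is $3(967+711+85)=5289=2q-1$.
The number of agents at the neighbors of a center of type $p$ is
\[
\begin{cases}
2w_0+O & \text{if } p=0;\\
w_0+2O+w_p+E_p & \text{if $p$ is odd};\\
2w_0+O-w_{p-1}+3w_p+2E_p & \text{if $p\ge 2$ is even}.
\end{cases}
\]
We have $2w_0+O=q$ and $w_0+2O=q-256$.
It remains to note that $w_p+E_p=256$ for odd $p$, while $w_{p-1}=3w_p+2E_p$ for even $p\ge 2$.
\hfill $\square$
\end{proof}

\subsection{Distances}
\label{sec:distances}

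Next, we show that every neighbor of a center prefers it to the previous center by a factor of at least $\lambda$.
The parameters were chosen to satisfy the following inequalities, whose slacks are given in \Cref{tab:slack}:
\begin{align}
\lambda a_j &\le x_j+g_j+x_0 && \text{for all } j; \label{eq:a}\\
\lambda g_{j+1} &\le x_0+b_j+x_j && \text{for } j\in\{1,3,5,7\}; \label{eq:geven}\\
\lambda^2 x_j &\le a_j+a_{j-2}+x_{j-2} && \text{for } j\ne 2; \label{eq:x}\\
\lambda g_j &\le a_0+a_{j-1}+x_{j-1} && \text{for } j\in\{0,3,5,7\}; \label{eq:godd}\\
\lambda b_j &\le a_j+a_8+x_8 && \text{for } j\in\{3,5,7\}. \label{eq:b}
\end{align}

\begin{table}[t]
\centering
\caption{Right-hand side minus left-hand side, rounded down to one decimal place.}
\label{tab:slack}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|ccccccccc}
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
\eqref{eq:a} & 0.9 & 0.3 & 0.3 & 0.3 & 0.2 & 1.1 & 1.4 & 0.4 & 7.4\\
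\eqref{eq:geven} & -- & 0.3 & -- & 1.4 & -- & 2.0 & -- & 1.5 & --\\
\eqref{eq:x} & 12.1 & 10.4 & -- & 51.5 & 3.7 & 0.8 & 3.5 & 3.3 & 5.7\\
\eqref{eq:godd} & 4.3 & -- & -- & 1.6 & -- & 0.8 & -- & 1.2 & --\\
\eqref{eq:b} & -- & -- & -- & 2.0 & -- & 0.8 & -- & 1.1 & --
\end{tabular}
\end{table}

We call $v_tc_t$ a \emph{home edge} for each $t$, and we call all other edges \emph{ordinary}.
The home edges form a matching.
We will use the following facts, which can be read off the construction, without further mention.
\begin{itemize}
\item Anchor edges end at centers of type $1$. They have length $2175$ at points of type $2$, and at least $2250$ at all other points.
\item A center of type $2$, $4$, $6$, or $8$ has exactly one ordinary edge shorter than $2550$. It leads to the point of type $0$ in the same block and has length at least $2409$.
\item All remaining ordinary edges have length at least $2490$, and at least $2550$ unless their center has type $3$.
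\item A point of even type $j\ge 2$ is adjacent only to centers of types $1,\dots,j$.
\end{itemize}

\begin{lemma}
\label{lem:paths}
If a point $v$ is joined to $c_{r+1}$ by an edge of length $\ell$, then $d(v,c_r)\ge\lambda\ell$.
\end{lemma}

\begin{proof}
Let $R:=\lambda\ell$ and consider any path from $v$ to $c_r$; it has an odd number of edges.
The longest edge of the graph has length $\lambda x_0$, so $R<6254$.
A path with at least five edges contains two ordinary edges and has length at least $2\cdot 2175+3\cdot 1000>R$.
A path with three ordinary edges has length at least $3\cdot 2175>R$.
If the path is a single edge, then $v$ is adjacent to both $c_r$ and $c_{r+1}$.
This happens only for $v=v_{r+1}$, and then the edge has length exactly $R$.

We are left with paths $(v,c,u,c_r)$ containing one or two home edges.
We may assume that $vc_{r+1}$ is ordinary, since otherwise $R<3000$.

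\smallskip
\underline{Case 1}: The path contains two home edges, namely $vc$ and $uc_r$.

Let $j$ and $j'$ be the types of $v$ and $u$; these are also the types of $c$ and $c_r$.
We first show that $j=0$ or $j'=0$.
Suppose not.
The ordinary edges of a point of non-zero type lead to types of the opposite parity within its own block, and to non-zero types of the same parity in the other blocks.
Hence, the edge $uc$ shows that $j$ and $j'$ have the same parity if and only if $u$ and $v$ lie in different blocks.
If $j'\le 7$, then $c_{r+1}$ has type $j'+1$ and lies in the block of $u$, so the edge $vc_{r+1}$ shows the same for $j$ and $j'+1$, which is impossible.
If $j'=8$, then $c_{r+1}$ has type $0$ and lies in the block following that of $u$.
The edge $vc_{r+1}$ then forces $v$ to have odd type and to lie in that block, which is again impossible.

If $j=0$, assume by symmetry that $v=v_0$.
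As $u$ has an ordinary edge to $c_0$, it is one of $v_1,v_3,v_5,v_7,v_9$.
The required inequality is \eqref{eq:geven} for the first four points, and \eqref{eq:a} with $j=0$ for the last one.

If $j\ne 0$ and $j'=0$, assume by symmetry that $u=v_0$.
Then $v$ has an ordinary edge to $c_1$, and its index is even because $c$ is adjacent to $v_0$.
Thus, either $v=v_j$ with $j$ even, or $v=v_{9+j}$ with $j$ odd.
In both cases $\ell=a_j$ and the path has length $x_j+g_j+x_0$, so \eqref{eq:a} applies.

\smallskip
\underline{Case 2}: The path contains exactly one home edge, and $\ell\le 2550$.

Here $R<5547$.
If the home edge does not belong to a point of type $2$, then at most one of $u$ and $v$ has type $2$, and the length is at least $1146+2175+2250=5571$.
Assume therefore that it belongs to a point of type $2$.
If it is the first or the second edge, then $c$ has type $2$, and the length is at least $1000+2409+2175=5584$.
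If it is the last edge, the other two edges meet at $c$, so the length is at least $2175+2250+1000=5425$.
In this situation $c_{r+1}$ has type $3$, so $\ell\in\{2490,\lambda x_4\}$ and $R<5422$.

\smallskip
\underline{Case 3}: The path contains exactly one home edge, and $\ell>2550$.

Assume by symmetry that $0\le r\le 8$.
Going through the edges longer than $2550$, we find that $r\ge 1$ and that one of the following holds:
\begin{enumerate}[(a)]
\item $v=v_{r+2}$, $r\ne 2$, and $R=\lambda^2x_{r+2}$;
\item $v=v_{18}$, $r$ is even, and $R=\lambda g_{r+1}$;
\item $v=v_{9+j}$ for some $j\in\{3,5,7\}$, $r=8$, and $R=\lambda b_j$.
\end{enumerate}
In particular, $v$ does not have type $2$, and we have the following bounds.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|cccccc}
$r$ & 2 & $4,6,8$ & 1 & 3 & 5 & 7\\
\hline
$R$ is less than & 5660 & 6012 & 5876 & 6056 & 6188 & 6254
\end{tabular}
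\end{center}

\underline{Case 3.1}: The home edge is $uc_r$, so $u=v_r$.
The anchor edges of $u$ and $v$ end at the same center: $c_1$ if $r$ is even, and $c_{19}$ if $r$ is odd.
If $c$ is this center, the required inequality is \eqref{eq:x}, \eqref{eq:godd}, or \eqref{eq:b} in situation (a), (b), or (c), respectively.
Otherwise, neither $vc$ nor $uc$ is an anchor edge, so their total length is at least $\min\{2409+2550,\,2\cdot 2490\}=4959$.
For each $r$, the value $4959+x_r$ exceeds the bound above.

\underline{Case 3.2}: The home edge is $vc$.
In situations (b) and (c), the center $c$ has type $0$, $3$, $5$, or $7$ and $r$ is even, so the length is at least $1242+2490+2409=6141$.
In situation (a), we have $c=c_{r+2}$, and we need the two edges at $u$ to have total length at least $(\lambda^2-1)x_{r+2}$.
If $r\in\{3,5,7\}$, this quantity is below $4932$, and both edges have length at least $2490$.
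If $r\in\{1,4,6,8\}$, it is below $4634$.
The point $u$ cannot have type $2$ and has only one anchor edge, so the two edges have total length at least $2250+2409=4659$.

\underline{Case 3.3}: The home edge is $uc$, and $r$ is even.
If $u$ has type $0$, the length is at least $2550+1322+2409=6281$.
Otherwise, $uc_r$ has length at least $2550$.
If $vc$ is an anchor edge, then $u$ has type $1$, and the length is at least $2250+1234+2550=6034$.
If not, the length is at least $2409+x_j+2550$, where $j$ is the type of $u$.
This is at least $6105$ when $j\ne 2$.
When $j=2$ it is $5959$, which suffices because $r$ must then be $2$.

\underline{Case 3.4}: The home edge is $uc$, and $r$ is odd, so $v=v_{r+2}$.
Suppose first that $u$ has odd type.
Then $vc$ has length at least $a_{r+2}$ and $uc$ has length at least $1234$.
The length of the path is therefore at least
\begin{itemize}
\item[] $2375+1234+2318=5927$ if $r=1$;
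\item[] $2439+1234+2490=6163$ if $r=3$;
\item[] $2472+1234+2550=6256$ if $r\in\{5,7\}$.
\end{itemize}
Now suppose that $u$ has even type.
Since $u$ is adjacent to $c_r$, either $u=v_{18}$, or $u=v_j$ for an even $j$ with $r<j\le 8$.
In both cases $vc$ has length at least $2550$.
If $u=v_2$, then $r=1$, and the path has length $\lambda x_3+x_2+a_2>5876$.
Otherwise, its length is at least
\begin{itemize}
\item[] $2550+1146+2250=5946$ if $r=1$;
\item[] $2550+1146+2490=6186$ if $r=3$;
\item[] $2550+1201+2550=6301$ if $r\in\{5,7\}$.
\end{itemize}
In every case, the path has length at least $R$.
\hfill $\square$
\end{proof}

We can now put the two lemmas together.

\begin{proof}[of \Cref{thm:lower}]
Let $\alpha<\lambda$, and consider any center $c_r$.
By \Cref{lem:paths}, every neighbor $v$ of $c_{r+1}$ satisfies $d(v,c_r)\ge\lambda\cdot d(v,c_{r+1})>\alpha\cdot d(v,c_{r+1})$.
These neighbors host $q$ agents by \Cref{lem:count}, so $c_{r+1}$ blocks $\{c_r\}$.
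The statement about the core follows from \Cref{prop:copies}.
\hfill $\square$
\end{proof}

\section{Guarantees for a Single Center}
\label{sec:upper}

Given \Cref{thm:lower}, one may hope that more elaborate cycles push the lower bound all the way to $1+\sqrt{2}$.
Our next result shows that little room is left.

\begin{theorem}
\label{thm:upper}
Let $\alpha=\frac12\bigl(1+\sqrt{5+4\sqrt{3}}\bigr)<2.227$.
For every instance and every $q>n/2$, there exists a $(q,\alpha)$-justifying group of size one.
\end{theorem}

Such a group can be found in polynomial time by testing all pairs of centers.
To prove the theorem, we follow a cycle of blocking centers and compare the number of steps in which each agent gains with half the number of steps taken.
We show that an agent who gets ahead is so close to the current center that she must sit out the next two steps.

\begin{proof}[of \Cref{thm:upper}]
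Since $\alpha^2-\alpha=1+\sqrt{3}$, we have $\alpha(\alpha-2)(\alpha^2-1)=2$.
Define
\[
\rho:=\alpha(\alpha-2)=\frac{2}{\alpha^2-1},
\]
and note that $2+\rho=\alpha^2\rho$, $\rho<0.51$, and $1<\alpha\rho<1.13$.

Assume for contradiction that every single center is blocked.
As $C$ is finite, there is a periodic sequence of centers $(c_t)_{t\in\mathbb{Z}}$ in which $c_t$ blocks $\{c_{t-1}\}$ for all $t$.
Write $d_t(i):=d(i,c_t)$ and $e_t:=d(c_{t-1},c_t)>0$, and let
\[
S_t:=\{i\in N:\alpha\cdot d_t(i)<d_{t-1}(i)\}.
\]
Each $S_t$ contains more than $n/2$ agents.
After shifting the indices and scaling the metric, we may assume that $e_t\ge e_0=\alpha-1$ for all $t$.
Since $d_{t-1}(i)\le d_t(i)+e_t$, we have
\begin{equation}
\label{eq:ball}
d_t(i)<\frac{e_t}{\alpha-1}\qquad\text{for all } i\in S_t.
\end{equation}

We first show that, for every agent $i$ and every $t$,
\begin{equation}
\label{eq:rest}
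d_t(i)\le\rho\quad\Longrightarrow\quad i\notin S_{t+1}\cup S_{t+2}.
\end{equation}
Let $d_t(i)\le\rho$.
If $i\in S_{t+1}$, then $e_{t+1}\le d_t(i)+d_{t+1}(i)\le 2\rho<\alpha-1$, a contradiction.
Next, choose $u\in S_{t+1}\cap S_{t+2}$, which is possible because both sets are majorities.
Then $e_{t+2}\le d_{t+1}(u)+d_{t+2}(u)<(1+1/\alpha)\,d_{t+1}(u)$, and so
\[
d(c_t,c_{t+2})\ge d_t(u)-d_{t+2}(u)>\left(\alpha-\frac1\alpha\right)d_{t+1}(u)>(\alpha-1)\,e_{t+2}.
\]
If $i\in S_{t+2}$, combining this with \eqref{eq:ball} gives
\[
d_t(i)\ge d(c_t,c_{t+2})-d_{t+2}(i)>\left(\alpha-1-\frac{1}{\alpha-1}\right)e_{t+2}\ge\alpha(\alpha-2)=\rho,
\]
again a contradiction.
This proves \eqref{eq:rest}.

For even $t\ge 0$, define the \emph{surplus} of agent $i$ to be the integer
\[
\sigma_t(i):=\bigl|\{s\in\{0,\dots,t-1\}: i\in S_s\}\bigr|-\frac t2.
\]
Since $|S_s|\ge(n+1)/2$ for all $s$, it holds that
\begin{equation}
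\label{eq:drift}
\sum_{i\in N}\sigma_t(i)\ge\frac t2.
\end{equation}
Let $A_t:=\{i\in N:\sigma_t(i)\ge 1\}$ be the set of agents who are ahead, let $B_t:=\{i\in S_t:\sigma_t(i)=0\}$, and let $L_t:=A_t\cup B_t$.

\begin{claim}
For every even $t\ge 0$,

(i) each $i\in A_t$ satisfies $\sigma_t(i)=1$ and $d_{t-1}(i)\le\rho$;

(ii) each $i\in B_t$ satisfies $d_t(i)\le\alpha\rho$;

(iii) any two agents in $L_t$ are at distance at most $2$.
\end{claim}

\begin{proof}[of Claim]
We use induction on $t$.
For $t=0$, we have $A_0=\emptyset$ and $B_0=S_0$.
By \eqref{eq:ball}, each $i\in S_0$ satisfies $d_0(i)<1$, which gives (ii) and (iii).
Now assume that the Claim holds for $t$; we prove it for $t+2$.

By (i) and \eqref{eq:rest}, an agent in $A_t$ belongs to neither $S_t$ nor $S_{t+1}$, so her surplus drops to $0$.
A surplus grows by at most $1$ in two steps.
Therefore, each $i\in A_{t+2}$ belongs to $B_t\cap S_{t+1}$ and has $\sigma_{t+2}(i)=1$.
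Moreover, $d_{t+1}(i)<d_t(i)/\alpha\le\rho$.
This establishes (i).

By \eqref{eq:drift}, there exists an agent $u\in A_{t+2}$.
As we have just seen, $u\in L_t$, $d_t(u)\le\alpha\rho$, and $d_{t+1}(u)\le\rho$.
In particular, $e_{t+1}\le(\alpha+1)\rho=2/(\alpha-1)$.
Consider any $i\in B_{t+2}$.

\underline{Case 1}: $i\in L_t$.
Then $d_{t+1}(i)\le d(i,u)+d_{t+1}(u)\le 2+\rho=\alpha^2\rho$.
Since $i\in S_{t+2}$, it follows that $d_{t+2}(i)\le\alpha\rho$.

\underline{Case 2}: $i\notin L_t$.
As $\sigma_{t+2}(i)=0$, either $\sigma_t(i)=0$ and $i\notin S_t$, or $\sigma_t(i)=-1$.
Both possibilities force $i\in S_{t+1}$.
Using \eqref{eq:ball} and then $i\in S_{t+2}$, we get
\begin{equation}
\label{eq:new}
d_{t+1}(i)<\frac{2}{(\alpha-1)^2}<1.33
\qquad\text{and}\qquad
d_{t+2}(i)<\frac{1.33}{\alpha}<0.6.
\end{equation}
Hence, (ii) holds in both cases.

For (iii), let $i,i'\in L_{t+2}$.
If both agents belong to $L_t$, we are done by the induction hypothesis.
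Otherwise, assume without loss of generality that $i\notin L_t$.
Since $A_{t+2}\subseteq L_t$, we have $i\in B_{t+2}$, so \eqref{eq:new} applies to $i$.
If $i'\in A_{t+2}$, going through $c_{t+1}$ gives $d(i,i')<1.33+0.51<2$.
If $i'\in B_{t+2}$, going through $c_{t+2}$ gives $d(i,i')<0.6+1.13<2$.
\hfill $\square$
\end{proof}

By statement (i) of the Claim, the total surplus never exceeds $n$.
This contradicts \eqref{eq:drift} for $t=2n+2$.
\hfill $\square$
\end{proof}

\section{Conclusion and Future Work}

We have studied proportionally fair clustering by asking when a single center can be a justifying group.
We gave an instance whose $\alpha$-core is empty for all $\alpha<2.175$, and a proof that the best factor for one center against majority coalitions lies between $2.175$ and $2.227$.
We have no reason to believe that either endpoint is the exact answer.

The larger remaining gap concerns general $k$, where the best upper bound is still $1+\sqrt{2}$.
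By \Cref{thm:upper}, a lower bound above $2.227$ cannot be obtained from \Cref{prop:copies}, so it would need instances in which several selected centers interact.
In the other direction, our surplus argument relies on the fact that consecutive coalitions intersect, which fails for smaller thresholds.
It would be interesting to know whether a similar argument can nevertheless improve upon Greedy Capture for every $k$.

\end{document}
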